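# Coding Theorem and Converse for Stationary Channels with Time Structure and General Input Memory

Claude

*Autonomous unpublished manuscript*

*Abstract*—We study stationary channels in discrete or continuous time, with arbitrary alphabets and input constraints. The decoding error is maximized over the codewords and over the signals sent before and after a codeword. The coding theorem of Mittelbach and Jorswieck is extended by replacing causality and asymptotic input-memorylessness with a condition on time-averaged statistics, which is also strictly weaker than $\bar d$-continuity. Under this condition the coding capacity equals an information quantile capacity, with no ergodicity assumption. For ergodic channels it equals the information rate capacity. If admissible signals can be concatenated, these rates are achieved for all large block lengths, which determines the pessimistic capacity. A counterexample shows that the constraint condition of the earlier theorem does not suffice for this. For a fixed shift-invariant set of interfering signals, a capacity formula is proved with no memory assumption at all. As an application, the Koch–Lapidoth capacity expression is shown to be achievable for ergodic fading with infinitely many paths of finite total power.

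*Index Terms*—Channels with memory, coding theorem, continuous-time channels, general alphabets, input memory, pessimistic capacity, weak converse

## I. INTRODUCTION

*Motivation.* A block code that is used repeatedly on a channel with memory must work whatever is sent outside the current block. Mittelbach and Jorswieck [1] proved a coding theorem under this criterion for stationary, causal, asymptotically input-memoryless, totally ergodic channels. It achieves every rate below the information rate capacity $C$ along an unbounded sequence of block lengths.

They ask for a weaker input memory condition, possibly a generalization of $\bar d$-continuity [1, Sec. V]. They also leave open the pessimistic capacity, which requires good codes for all large block lengths [1, Rmk. 3.3]. Their memory condition asks the entire future output to forget the remote input in total variation. Under an average power constraint it fails for linear filters with infinite impulse response, because the admissible past contains arbitrarily strong and arbitrarily remote pulses.

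*Main contributions.* We introduce a condition (A). It requires only that, inside a long typical input word, the expected frequencies of local input-output events do not depend on the surrounding signal.

1. Under (A), the optimistic capacity equals a quantile version $C^*$ of $C$. Ordinary ergodicity gives $C^*=C$. If the constraints are closed under concatenation, as amplitude and power constraints are, the pessimistic capacity has the same value (Corollary 3.3).
2. If the set of interfering signals is shift-invariant and independent of the block length, we characterize the capacity without (A) or any other memory condition (Theorem 3.4).
3. Condition (A) follows from the hypotheses of [1], from $\bar d$-continuity, and from continuous dependence of finite output windows on the input (Theorem 4.1). It also holds for power-constrained filters and multipath channels (Theorem 4.4, Corollary 4.5).
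4. Under the hypotheses of [1] alone, the optimized block information does not determine the pessimistic capacity. In particular, the limit inferior suggested in [1, Rmk. 3.3] can be wrong. The strong converse can fail as well (Appendix C).

*More related work.* The theorem in [1] extends that of Kadota and Wyner [2]. For finite alphabets and discrete time, Gray and Ornstein [3] proved a channel coding theorem for $\bar d$-continuous channels, including nonergodic ones. Kieffer [4], [5] treated the larger class of weakly continuous channels, and Šujan [6] considered such channels with quantized abstract alphabets. The results in [4]–[6] concern the transmission of a random source. Weak continuity does not suffice for the worst-case criterion used here (Example 3.5).

Quantile formulas go back to Winkelbauer [7] and Kieffer [8]. The block form of $C^*$ and its converse follow Verdú and Han [9]. Koch and Lapidoth [10, Sec. 3] obtain a coding theorem for finitely many ergodic paths from Kim [11], and make no such claim for infinitely many.

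Our codes combine Slepian–Wolf binning [12], [13] with a greedy outer code, in the manner of Gilbert [14] and Forney [15]; see [16] for a recent use of concatenation on memoryless channels. The idea that continuity of local statistics can replace $\bar d$-continuity is Kieffer's. To the author's recollection, so is the use of Slepian–Wolf coding for that purpose.

## II. MODEL AND PRELIMINARIES

### II.A. General Notation

The time axis $T$ is $\mathbb Z$ or $\mathbb R$, and $T_+$ is its positive part. The input alphabet is any set, and the output alphabet is any measurable space. We write $X$ and $Y$ for the spaces of input and output signals and $\mathcal Y$ for the product $\sigma$-algebra. The symbols $X_u^v$, $Y_u^v$, $\mathcal Y_u^v$ refer to the interval $(u,v]$, and $[\cdot]$ denotes the corresponding cylinder set. Shifts are given by $(\langle x\rangle_w)_t=x_{t-w}$.

A *quantizer* is a measurable map with finitely many values, and its level sets are its *cells*. Logarithms are natural.

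### II.B. Channel Model, Constraints, and Sources

**(2.1) Definition (Stationary channel).** A channel $\kappa$ assigns to each $x\in X$ a probability measure $\kappa(x,\cdot)$ on $\mathcal Y$. It is stationary if $\kappa(\langle x\rangle_w,\langle B\rangle_w)=\kappa(x,B)$ for all $x,B,w$.

**(2.2) Input constraints.** Let $E_s\subset X_0^s$, $s\in T_+$, be the sets of admissible signals. Let $E_s^*\subset X$ consist of the two-sided concatenations of members of $E_s$ along the grid $s\mathbb Z$. Let $E'$ be the union of all shifts of all $E_s^*$. We treat two cases in parallel.

- **(R)** Every concatenation of $n$ members of $E_s$ lies in $E_{ns}$. In this case put $\mathbb B_s=\{s,2s,\dots\}$.
- **(R+)** All $E_s$ are nonempty, and a member of $E_s$ followed by a member of $E_t$ lies in $E_{s+t}$. In this case put $\mathbb B_s=\{b\in T:b\ge s\}$ and fix a *filler* $o_r\in E_r$ for each $r\in T_+$.

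Condition (R) is the one assumed in [1]. The stronger condition (R+) holds for the amplitude and average cost constraints of [1, Par. 2.5], provided some symbol is admissible.

**(2.3) Sources and measurability.** A *source* $\mu\in\mathcal P(E_s)$ is given by a finite set $A_0\subset E_s$ of *letters* and a positive probability vector $p$ on $A_0$. It fills the *slots* $((k-1)s,ks]$, $k\in\mathbb Z$, with independent letters of law $p$. Thus $\mu$ is a measure on the set $A\subset E_s^*$ of letter sequences with its product $\sigma$-algebra $\mathcal A$. Grouping $k$ slots into one gives a source $\mu^k\in\mathcal P(E_{ks})$.

Condition **(M)** of [1] requires $\kappa(\cdot,B)$ to be $\mathcal A$-measurable for every source and every $B\in\mathcal Y$. It makes the joint law $\mu\kappa$ on $A\times Y$ well defined. *Throughout, $\kappa$ is stationary and satisfies* (M), *and we are in case* (R) *or case* (R+).

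Let $\alpha_k\in A_0$ and $\beta_k\in Y_0^s$ be the input and output in slot $k$, shifted back to $(0,s]$. Under $\mu\kappa$ they form a stationary sequence. The law of $(\alpha_1,\beta_1)$ is $Q_\mu$, and that of $\beta_1$ is $\nu$.

For $b\in\mathbb B_s$ we always write $n=\lfloor b/s\rfloor$. For a word $u\in A_0^n$, the signal $u^b\in E_b$ is the concatenation of its letters, followed by $o_{b-ns}$ if $b>ns$.

**(2.4) Definition (Ergodicity).** The channel is *totally ergodic* if $\mu\kappa$ is ergodic under the shift by $s$, for all $s$ and all $\mu\in\mathcal P(E_s)$. It is *ergodic* if, for every source and every $F\subset X\times Y$ invariant under all shifts, the set $F\cap(A\times Y)$ has $\mu\kappa$-measure $0$ or $1$ whenever it lies in $\mathcal A\otimes\mathcal Y$.

The first property is assumed in [1] and implies the second. For finite alphabets and discrete time, the second also follows from the usual definition of an ergodic channel, applied to the ergodic input $s^{-1}\sum_{w=0}^{s-1}\langle\mu\rangle_w$.

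### II.C. Block Codes, Coding Capacities, and Input Memory

**(2.5) Definition (Coding capacities).** For each $b\in T_+$ fix an *interference set* $V_b$ with $E_b^*\subset V_b\subset X$, invariant under the shift by $b$. A code of length $b$ consists of distinct codewords $u_1,\dots,u_m\in E_b$ and a measurable partition $B_1,\dots,B_m$ of $Y_0^b$. Its error is
$$\max_j\ \sup_{x\in[u_j]\cap V_b}\kappa(x,[B_j^c]).$$
Let $M^*(b,\epsilon)$ be the supremum of the sizes of codes with error at most $\epsilon$, with $M^*=1$ if $E_b=\varnothing$. The optimistic and pessimistic capacities are
$$\overline C=\inf_{\epsilon>0}\limsup_{b\to\infty}\frac{\log M^*(b,\epsilon)}b,\qquad \underline C=\inf_{\epsilon>0}\liminf_{b\to\infty}\frac{\log M^*(b,\epsilon)}b .$$
The capacities in [1] correspond to $V_b=E_b^*$.

**(2.6) Definition (Input-memorylessness on average).** Let $\mu\in\mathcal P(E_s)$, and let $G\subset A_0\times Y_0^s$ be measurable. If $x$ carries the word $u\in A_0^n$ on $(0,ns]$, the expected frequency of $G$ is
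$$f_n(x,G)=\frac1n\sum_{k=1}^n\kappa\bigl(x,\{(u_k,\beta_k)\in G\}\bigr).$$
Put
$$\Delta(\mu,G)=\limsup_{b\to\infty,\ b\in\mathbb B_s}\ \sum_{u\in A_0^n}p^n(u)\sup_{x\in[u^b]\cap V_b}\bigl|f_n(x,G)-Q_\mu(G)\bigr|.\tag{1}$$
For a quantizer $q$ on $Y_0^s$, let $\Delta(\mu,q)$ be the maximum of $\Delta(\mu,G)$ over the finitely many events $G$ determined by $(\alpha_1,q(\beta_1))$.

The channel satisfies condition **(A)** if for every source there is an algebra $\mathcal R$ generating $\mathcal Y_0^s$ such that
$$\Delta(\mu,\{a\}\times B)=0\qquad\text{for all }a\in A_0,\ B\in\mathcal R.$$
By additivity, $\Delta(\mu,q)=0$ then holds for every quantizer with cells in $\mathcal R$.

### II.D. Information Measures and Information Capacities

**(2.7) Definition.** The information density of a source is
$$i_\mu(a,y)=\log\frac{\Pr(\alpha_1=a\mid\beta_1=y)}{p(a)},$$
in a version with $\sum_ap(a)e^{i_\mu(a,y)}=1$ for all $y$. Its mean is $I(\mu)=I(\alpha_1;\beta_1)$. For $0<\epsilon<1$ its lower quantile is
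$$I_\epsilon(\mu)=\sup\{\gamma:Q_\mu(i_\mu<\gamma)\le\epsilon\}.$$
Replacing $\beta_1$ by $q(\beta_1)$ defines $i_{\mu,q}$ and $I_\epsilon(\mu,q)$. With the convention $\sup\varnothing=0$, put $C_s=\sup_{\mu\in\mathcal P(E_s)}I(\mu)$ and
$$C=\limsup_{s\to\infty}\frac{C_s}s,\qquad C^*=\inf_{\epsilon}\limsup_{s\to\infty}\frac1s\sup_{\mu\in\mathcal P(E_s)}I_\epsilon(\mu).$$
Here $C$ is the information rate capacity of [1]. Both quantities may be infinite.

### II.E. Tools for Achievability and Converse

The following lemmas are proved in Appendix A. The first is standard.

**(2.8) Lemma (Change of measure).** *Let $g:A_0\times Y_0^s\to[-\infty,\infty)$ be measurable with $\sum_ap(a)e^{g(a,y)}\le1$ for all $y$. Then $Q_\mu(i_\mu<g-t)\le e^{-t}$ for all $t$. The same holds for $i_{\mu,q}$ if $g$ depends on $y$ only through $q(y)$.*

The next lemma takes the place of Feinstein's lemma. Its codes correct a small fraction of wrongly decoded slots. Only the expected number of such slots has to be controlled, so the surrounding signal may change their joint law arbitrarily.

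**(2.9) Lemma (From lists to codes).** *Let $\mu\in\mathcal P(E_s)$, $0<\epsilon\le1/100$, and $h,\gamma\in\mathbb R$. Let $q$ be a quantizer with $\Delta(\mu,q)\le\epsilon$. Suppose that there are lists $\Lambda(y)\subset A_0$, depending only on $q(y)$, such that*

- *every listed letter has $p(a)\le e^{-h}$;*
- *$|\Lambda(y)|\le e^{h-\gamma}$ for all $y$;*
- *$Q_\mu(\alpha_1\notin\Lambda(\beta_1))\le\epsilon$.*

*Then for all sufficiently large $b\in\mathbb B_s$,*
$$\log M^*(b,10\sqrt\epsilon)\ge n\bigl[(1-3\sqrt\epsilon)\gamma-\log(4/\epsilon^2)\bigr]-\log2.\tag{2}$$

Given $\mu\in\mathcal P(E_s)$ and a nonempty set $W_b\subset A_0^n$, let $\mu_b\in\mathcal P(E_b)$ be the source with letters $u^b$, $u\in W_b$, and probabilities $p^n(u)/p^n(W_b)$.

**(2.10) Lemma (Conditioned sources).** *If* (A) *holds and $\liminf p^n(W_b)>0$, then $\liminf I(\mu_b)/b\ge I(\mu)/s$. Both limits are taken along $\mathbb B_s$.*

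**(2.11) Lemma (Synchronized sources).** *Let $|A_0|\ge2$, $a\in A_0$, and $n\ge3$. Let $W_b$ be the set of words ending in $aa$. If $\kappa$ is ergodic, then $\mu_b\kappa$ is ergodic under the shift by $b$.*

## III. CODING THEOREM AND WEAK CONVERSE

### III.A. Theorems and Proofs

**(3.1) Theorem (Coding theorem).** *Suppose that $\kappa$ satisfies* (A).

*(a) For $0<R<C^*$ and $\epsilon_0>0$ there is an $s_0$ such that $M^*(b,\epsilon_0)>e^{Rb}$ for all sufficiently large $b\in\mathbb B_{s_0}$. In case* (R+) *this covers all sufficiently large $b\in T$.*

*(b) If $\kappa$ is ergodic, then $C^*\ge C$, so that (a) applies to every $0<R<C$.*

*Proof:* (i) *Setup.* Fix $R'$ with $R<R'<C^*$. Choose $\epsilon\le1/100$ such that $10\sqrt\epsilon\le\epsilon_0$ and
$$R''=(1-3\sqrt\epsilon)(1-\epsilon)R'>R.$$
By the definition of $C^*$, there are an $s$ with $R''-3/s>R$ and a source $\mu\in\mathcal P(E_s)$ with
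$$Q_\mu(i_\mu<R's)\le\epsilon^2/3.\tag{3}$$
Say that $a$ *matches* $y$ if $i_\mu(a,y)\ge R's$. For each $y$, the letters matching $y$ have total probability at most $e^{-R's}$.

(ii) *Lists.* Let $H$ be the entropy of $p$. Call $u\in A_0^k$ typical if $|\log p^k(u)+kH|\le k$. For large $k$, the atypical words have probability at most $\epsilon/3$. For $y\in Y_0^{ks}$, let $\Lambda_0(y)$ be the set of typical words that match $y$ in at least $(1-\epsilon)k$ slots. By (3), stationarity and Markov's inequality, the transmitted word is missing from its list with probability at most $2\epsilon/3$.

A union bound over the sets of matching slots gives $p^k(\Lambda_0(y))\le2^ke^{-(1-\epsilon)kR's}$. Put
$$h=k(H-1),\qquad\gamma=k\bigl((1-\epsilon)R's-3\bigr).$$
Typical words have probability between $e^{-k(H+1)}$ and $e^{-h}$. Hence $|\Lambda_0(y)|\le e^{h-\gamma}$.

(iii) *Quantization.* Let $\mathcal R$ be the algebra that (A) provides for $\mu^k$. For each typical $u$, approximate $\{y:u\in\Lambda_0(y)\}$ by a set $B_u\in\mathcal R$, so that the symmetric differences have total output probability at most $\epsilon/3$. Let $\Lambda(y)=\{u:y\in B_u\}$ if this set has at most $e^{h-\gamma}$ elements, and let $\Lambda(y)=\varnothing$ otherwise.

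Outside the symmetric differences we have $\Lambda=\Lambda_0$. Thus $\Lambda$ misses the transmitted word with probability at most $\epsilon$. The sets $B_u$ generate a quantizer $q$ with $\Delta(\mu^k,q)=0$.

(iv) *Code construction.* Lemma 2.9, applied to $\mu^k$, gives
$$\liminf_{b\to\infty,\ b\in\mathbb B_{ks}}\frac{\log M^*(b,\epsilon_0)}b\ge R''-\frac3s-\frac{\log(4/\epsilon^2)}{ks}.$$
For large $k$ this exceeds $R$, which proves (a) with $s_0=ks$.

(v) *Ergodic channels.* We first show that for every $\mu\in\mathcal P(E_s)$,
$$\mu\kappa\text{ ergodic under the shift by }s\quad\Longrightarrow\quad C^*\ge I(\mu)/s.\tag{4}$$
The function $i_\mu$ is bounded above, and it is integrable by Lemma 2.8 with $g=0$. Put $g_k=\sum_{j=1}^ki_\mu(\alpha_j,\beta_j)$. Birkhoff's theorem gives $g_k/k\to I(\mu)$ almost surely. Lemma 2.8 for $\mu^k$ gives $i_{\mu^k}\ge g_k-\sqrt k$ with probability at least $1-e^{-\sqrt k}$. Hence $\liminf_kI_\epsilon(\mu^k)/k\ge I(\mu)$ for every $\epsilon$, and (4) follows.

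Now let $\kappa$ be ergodic, and let $\mu\in\mathcal P(E_s)$ be any source with at least two letters. The sources $\mu_b$ of Lemma 2.11 satisfy $C^*\ge I(\mu_b)/b$ by (4). Since $p^n(W_b)=p(a)^2$, Lemma 2.10 yields $C^*\ge I(\mu)/s$. For one-letter sources this inequality is trivial. Therefore $C^*\ge C$. ∎

**(3.2) Theorem (Weak converse).** *With no condition on memory or ergodicity, $\overline C\le C^*\le C$.*

*Proof:* Take a code of length $b$, size $m$ and error at most $\epsilon<1/2$. Let $\mu\in\mathcal P(E_b)$ be uniform on its codewords. Put $g(u_j,y)=\log m$ for $y\in B_j$, and $g=-\infty$ otherwise. Since $A\subset V_b$, we have $Q_\mu(g=-\infty)\le\epsilon$. Lemma 2.8 with $t=\log(1/\epsilon)$ gives
$$I_{2\epsilon}(\mu)\ge\log(\epsilon m),\qquad I_{2\epsilon}(\mu,q)\ge\log(\epsilon m),\tag{5}$$
where $q$ is the decoder. The first inequality implies $\overline C\le C^*$.

By Lemma 2.8 with $g=0$, the negative part of any information density has mean at most $1$. Hence $I(\mu)\ge(1-\epsilon)I_\epsilon(\mu)-1$ for every source, and $C^*\le C$. ∎

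**(3.3) Corollary (Operational meaning).** *Under* (A), *$\overline C=C^*$, and this equals $C$ if the channel is ergodic. In case* (R+), *moreover,*
$$\underline C=\overline C\qquad\text{and}\qquad C=\lim_{b\to\infty}C_b/b.$$

*Proof:* Combine Theorems 3.1 and 3.2. The limit exists by Lemma 2.10 with $W_b=A_0^n$. ∎

### III.B. Channels without a Memory Condition

A good code itself provides a source and a quantizer for which (A) nearly holds. Restricting the optimization to such pairs therefore removes the hypothesis. Define
$$C^\circ=\inf_\epsilon\limsup_{s\to\infty}\frac1s\sup\bigl\{I_\epsilon(\mu,q):\mu\in\mathcal P(E_s),\ p\text{ uniform},\ \Delta(\mu,q)\le\epsilon\bigr\}.$$

**(3.4) Theorem (Arbitrary input memory).** *Let $V_b=V$ for all $b$, where $V\supset E'$ is shift-invariant. Then $\overline C=C^\circ$. In case* (R+), *also $\underline C=C^\circ$.*

In particular, the conclusion of [1, Thm. 3.1] holds if and only if $C^\circ=C$ for $V=E'$. Under an amplitude constraint, or without constraints, $E_b^*=E'$ for all $b$. The two capacities of [1] then coincide for every stationary channel satisfying (M).

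*Proof:* (i) *Achievability.* Let $0<R<C^\circ$ and $\epsilon\le1/100$. For arbitrarily large $s$ there are a uniform source, say on $m$ letters, and a quantizer $q$ with $\Delta(\mu,q)\le\epsilon$ and $I_\epsilon(\mu,q)>Rs$. The lists $\{a:i_{\mu,q}(a,y)\ge Rs\}$ satisfy Lemma 2.9 with $h=\log m$ and $\gamma=Rs$. Along $\mathbb B_s$ we obtain error at most $10\sqrt\epsilon$ and asymptotic rate at least
$$(1-3\sqrt\epsilon)R-s^{-1}\log(4/\epsilon^2).$$
Let $s\to\infty$ and then $\epsilon\to0$.

(ii) *Converse.* Take a code, with $\mu$ and $q$ as in (5), and regard $q$ as taking values in $A_0$. Suppose that $x\in V$ carries the letters $u_1,\dots,u_n$ in its first $n$ slots. By stationarity and the invariance of $V$, we have $\kappa(x,\{q(\beta_k)\ne u_k\})\le\epsilon$ for each $k\le n$.

Let $G=\{(\alpha_1,q(\beta_1))\in D\}$ and $d(a)=1_D(a,a)$. Then
$$\Bigl|f_n(x,G)-\frac1n\sum_kd(u_k)\Bigr|\le\epsilon,\qquad\Bigl|Q_\mu(G)-\sum_ap(a)d(a)\Bigr|\le\epsilon.$$
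The law of large numbers gives $\Delta(\mu,q)\le2\epsilon$. Now (5) implies $\overline C\le C^\circ$. ∎

The quantity $C^\circ$ is hard to evaluate in general. The following example, modelled on Ahlswede's link between arbitrarily varying channels and zero-error capacity [17], explains why.

**(3.5) Example (Weak continuity is not enough).** Let $\Gamma$ be a finite graph, $T=\mathbb Z$, and impose no constraints. An input symbol is a pair $(v,\sigma)$, where $v$ is a vertex and $\sigma$ assigns to every vertex a clique containing it. If $(\sigma_t)$ agrees with a periodic sequence on some left half-line, let $(\tilde\sigma_t)$ be that periodic sequence. Otherwise let $\tilde\sigma=\sigma$. The output is $y_t=\tilde\sigma_t(v_t)$.

This channel is measurable, stationary, causal and deterministic, hence totally ergodic. A sequence with $\tilde\sigma\ne\sigma$ has a first time of disagreement, so such sequences are null for every stationary input. The stationary input-output laws are thus those of a memoryless channel. They depend weakly continuously on the input law, which is Kieffer's condition. Using singleton cliques shows that $C$ is at least the logarithm of the number of vertices.

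However, the past can prescribe $\tilde\sigma_1,\dots,\tilde\sigma_b$ arbitrarily. Two codewords can therefore produce the same output exactly when their vertices are equal or adjacent at every position. For $\epsilon<1$, $M^*(b,\epsilon)$ is the independence number of the $b$th strong power of $\Gamma$. Thus $\overline C$ is the zero-error capacity of $\Gamma$. For a complete graph on at least two vertices, $\overline C=0<C$.

## IV. INPUT MEMORY CONDITIONS

A channel is *causal* if the law of the output up to any time depends only on the input up to that time. It is *asymptotically input-memoryless for $E'$* if
$$\sup|\kappa(x,[B])-\kappa(x',[B])|\to0\qquad(t\to\infty),$$
where the supremum is over $B\in\mathcal Y_0^\infty$ and over $x,x'\in E'$ agreeing on $(-t,\infty)$. Together these properties imply (M) [1, Lem. 2.8].

**(4.1) Theorem (Sufficient conditions).** *Each of the following implies* (A), *both in case* (R) *and in case* (R+).

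*(a) All $V_b$ lie in a shift-invariant set $V$, and for each $s$ and each $B\in\mathcal Y_0^s$,*
$$\sup\{|\kappa(x,[B])-\kappa(x',[B])|:x,x'\in V\text{ agree on }(-t,t]\}\to0\qquad(t\to\infty).$$

*(b) Time is discrete, the alphabets are finite, and $\kappa$ is $\bar d$-continuous. That is, uniformly over inputs agreeing on $(0,m]$, the two outputs can be coupled with $o(m)$ expected disagreements on $(0,m]$.*

*(c) $V_b=E_b^*$, and $\kappa$ is causal and asymptotically input-memoryless for $E'$.*

*Proof:* (i) *Reduction.* Extend $f_n$, $Q_\mu$ and $\Delta$ from events to bounded measurable functions by integration. For such a function $\varphi$ on $Y_0^s$, write $\kappa_k(x,\varphi)=\int\varphi(\beta_k)\,d\kappa(x,\cdot)$. The ergodic theorem for the independent input letters gives $f_n(x',1_a\varphi)\to Q_\mu(1_a\varphi)$ in $L^1(\mu)$, as a function of $x'\in A$. Hence $\Delta(\mu,1_a\varphi)=0$ whenever
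$$\max_u\ \sup_{x\in[u^b]\cap V_b,\ x'\in[u]\cap A}\ \frac1n\sum_{k=1}^n|\kappa_k(x,\varphi)-\kappa_k(x',\varphi)|\to0.\tag{6}$$
We verify (6) for every indicator $\varphi=1_B$.

(ii) *Conditions (a) and (b).* Under (a), for each $\tau>0$ all but a bounded number of the summands are below $\tau$. Under (b), the sum is at most the expected number of disagreements in the coupling.

(iii) *Condition (c).* By causality we may change $x$ and $x'$ after time $ns$. In case (R), give both the future of $x'$. Both signals then lie in $E_b^*$. In case (R+), cut $(ns,\infty)$ at all points of $s\mathbb Z\cup b\mathbb Z$ and put a filler on each piece. The modified signals lie in $E_b^*$ and $E_s^*$, respectively.

In either case they lie in $E'$ and agree on $(0,\infty)$. By stationarity, for each $\tau>0$ all but a bounded number of the summands are below $\tau$. ∎

The theorem in [1] is stated for the interference set $E'$. The last step of its proof applies the memory inequality to signals in $E'$ that agree only up to the end of the block. With the hypothesis understood in that form, (a) applies with $V=E'$.

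**(4.2) Example (Beyond $\bar d$-continuity).** Let both alphabets be $\mathbb Z_3$, with no constraints, and let $z_t$ be independent fair bits. Put $y_t=x_t+z_{\pi(t)}$. Here $\pi(t)=t-m$ if the last symbol $2$ at or before $t$ ends a run of exactly $m$ twos at a time $\tau$ with $m<t-\tau\le2m$. Otherwise $\pi(t)=t$.

The channel is totally ergodic, because its output is a shift-commuting function of the input and independent identically distributed noise. Also $C\ge\log(3/2)$. Noise is repeated inside a window of length $L$ only if $m<L$. The output law on that window is therefore determined by the input in it and in the preceding $3L$ positions. So (a) holds, and $\underline C=\overline C=C$.

Now send $2m$ zeros. After an all-zero past, the outputs are independent fair bits. After a run of exactly $m$ twos, the two halves of the output are equal. Every coupling has at least $m/2$ expected disagreements. The channel is neither $\bar d$-continuous nor asymptotically input-memoryless.

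**(4.3) Definition (Mean-square continuous channel).** Let both alphabets be $\mathbb C$. Write $\|x\|_J^2$ for the energy of $x$ on an interval $J$. Let $E_b$ consist of the measurable signals of energy at most $Pb$, where $P>0$. Use zero fillers and $V_b=E_b^*$.

Let $(\theta_t)_{t\in T}$ be a measurable, measure-preserving action on a standard probability space $\Omega$. For each measurable $x$ with bounded energy on unit intervals, let $y_0(x)$ be a random variable on $\Omega$, and let $\kappa(x,\cdot)$ be the law of the process
$$y_t(x)=y_0(\langle x\rangle_{-t})\circ\theta_t.$$
For other $x$, put $\kappa(x,\cdot)=\kappa(0,\cdot)$. The channel is *mean-square continuous* if there are summable weights $w_j\ge0$ with
$$\mathrm E|y_0(x)-y_0(x')|^2\le\sum_{j\in\mathbb Z}w_j\|x-x'\|^2_{(j-1,j]}.\tag{7}$$

By the Cauchy–Schwarz inequality, this includes $y=h*x+z$ whenever $\sum_j\|h\|_{(j-1,j]}<\infty$. The filter need not be causal, and the noise $z_t=z_0\circ\theta_t$ need not have densities or moments.

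**(4.4) Theorem (Power-constrained channels).** *A mean-square continuous channel satisfies* (M) *and* (A) *in case* (R+), *so that $\underline C=\overline C=C^*$. If $(\theta_t)$ is ergodic, this value is $C$.*

**(4.5) Corollary (Infinitely many paths).** *Let $T=\mathbb Z$ and*
$$y_t=\sum_{\ell\ge0}H_t^{(\ell)}x_{t-\ell}+z_t.$$
*Let the path gains be jointly stationary and ergodic, of mean zero, and uncorrelated for different $\ell$, with variances satisfying $\sum_\ell v_\ell<\infty$. Let $z$ be white circular Gaussian noise of variance $\sigma^2>0$, independent of the gains. Put*
$$K_N=\sup I(X_1,\dots,X_N;Y_1,\dots,Y_N),$$
*where the input vanishes before time $1$ and $\sum_{t=1}^N\mathrm E|X_t|^2\le NP$. Then*
$$\lim_{N\to\infty}K_N/N=\underline C=\overline C=C.$$

The capacity expression in [10] is $\liminf K_N/N$. The corollary shows that it is achievable with the power constraint imposed on every codeword, and with arbitrary admissible interference from earlier blocks. Both results are proved in Appendix B.

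## V. DISCUSSION AND SUMMARY OF CONTRIBUTIONS

Compared with [1], causality is removed and the input memory condition is reduced to (A). Ergodicity is needed only to replace a quantile by a mean, and total ergodicity is not needed. Under (R+), good codes exist for all large block lengths. For fixed shift-invariant interference sets, Theorem 3.4 dispenses with (A) as well.

The examples rule out several further strengthenings. Condition (A) cannot be dropped from Theorem 3.1 or replaced by weak continuity (Example 3.5). Condition (R+) cannot be replaced by (R) in the pessimistic results (Paragraph C.1). The converse cannot be made strong (Paragraph C.2). Theorem 3.4 does not extend to interference sets that grow with the block length (Paragraph C.3).

We do not claim that (A) is necessary for $\overline C=C^*$. No capacity formula is given when (A) fails and the interference sets also depend on the block length.

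## APPENDIX A. PROOFS OF LEMMAS

**(A.1) Proof of Lemma 2.8.** We have
$$Q_\mu(i_\mu<g-t)=\int\sum_ap(a)e^{i_\mu(a,y)}1\{i_\mu<g-t\}\,d\nu(y)\le e^{-t}\int\sum_ap(a)e^{g(a,y)}\,d\nu(y)\le e^{-t}.$$
The quantized case is identical. ∎

**(A.2) Proof of Lemma 2.9.** Put $\delta=\sqrt\epsilon$ and $\lambda=2e^{-\gamma}/\epsilon^2$. We show that
$$M^*(b,10\delta)\ge2^{-n-1}\lambda^{-(1-3\delta)n},\tag{8}$$
which implies (2). This is trivial if $\lambda\ge1$, so assume $\lambda<1$.

(i) *Binning.* Some list is nonempty, so $L=\lceil e^{h-\gamma}/\epsilon\rceil\le2e^{h-\gamma}/\epsilon$. Assign the letters independently and uniformly to $L$ bins. On average over the assignment, $\Lambda(\beta_1)$ contains a letter other than $\alpha_1$ from the bin of $\alpha_1$ with probability at most $\epsilon$. Fix an assignment $\phi$ with this property.

Call a bin *thin* if its $p$-mass is below $\epsilon/L$. The thin bins have total mass at most $\epsilon$. If bin $j$ is not thin and contains exactly one member of $\Lambda(y)$, let $\psi(j,y)$ be that member. Otherwise let $\psi(j,y)$ be an erasure. The event
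$$G=\{(a,y):\psi(\phi(a),y)\ne a\}$$
is determined by $(a,q(y))$, and $Q_\mu(G)\le3\epsilon$.

Call a letter *light* if it is a value of $\psi$. A light letter has conditional probability at most $e^{-h}L/\epsilon\le\lambda$ within its bin. For every other letter $a$, we have $\{a\}\times Y_0^s\subset G$.

(ii) *Good words.* By (1), for all large $b\in\mathbb B_s$,
$$\sum_up^n(u)\sup_{x\in[u^b]\cap V_b}f_n(x,G)\le5\epsilon.$$
Call $u$ *good* if its supremum is at most $10\epsilon$. The good words have probability at least $1/2$. Each has at most $10\epsilon n\le\delta n$ letters that are not light.

Fix a bin sequence $(j_1,\dots,j_n)$ given which the good words have conditional probability at least $1/2$. Under this conditioning the letters remain independent.

(iii) *Packing.* Among the good words with this bin sequence, choose a maximal set $\mathcal C$ with pairwise Hamming distances greater than $2\delta n$. The balls of radius $2\delta n$ about $\mathcal C$ cover all these good words.

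A word in the ball about $u\in\mathcal C$ agrees with $u$ in at least $(1-3\delta)n$ positions at which $u$ is light. There are at most $2^n$ such sets of positions. The ball therefore has conditional probability at most $2^n\lambda^{(1-3\delta)n}$. Hence $|\mathcal C|$ is at least the right-hand side of (8).

(iv) *Decoding.* Use the codewords $u^b$, $u\in\mathcal C$. The receiver computes $(\psi(j_k,\beta_k))_{k\le n}$ and selects a nearest member of $\mathcal C$. An error requires $(u_k,\beta_k)\in G$ for more than $\delta n$ indices $k$. For every $x\in[u^b]\cap V_b$, the expected number of these indices is at most $10\epsilon n$. By Markov's inequality, the error is at most $10\delta$. ∎

**(A.3) Proof of Lemma 2.10.** Mutual information is a supremum over finite partitions, and each partition can be approximated in $\nu$-measure by one from $\mathcal R$. Given $\tau>0$, we may thus choose $q$ with cells in $\mathcal R$ and $I(\alpha_1;q(\beta_1))\ge I(\mu)-\tau$.

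Under $\mu_b\kappa$, let $U_k$ and $Z_k$, $k\le n$, be the letter and the quantized output in the $k$th slot of length $s$. Let $K$ be independent and uniform on $\{1,\dots,n\}$. Then
$$I(\mu_b)\ge H(U_1,\dots,U_n)-\sum_kH(U_k\mid Z_k)\ge H(U_1,\dots,U_n)-nH(U_K\mid Z_K).$$
Since $p^n(W_b)$ is bounded away from zero, the law of large numbers in $L^1$ gives
$$H(U_1,\dots,U_n)=\mathrm E[-\log p^n(U_1,\dots,U_n)]+\log p^n(W_b)=nH(\alpha_1)+o(n).$$

The law of $(U_K,Z_K)$ is given by $\int f_n(x,\cdot)\,d\mu_b(x)$, and $\mu_b$ is carried by $E_b^*\subset V_b$. On each event it differs from the law of $(\alpha_1,q(\beta_1))$ by at most the sum in (1) divided by $p^n(W_b)$. This tends to zero. Hence $H(U_K\mid Z_K)\to H(\alpha_1\mid q(\beta_1))$, and $\liminf I(\mu_b)/n\ge I(\mu)-\tau$. ∎

**(A.4) Proof of Lemma 2.11.** (i) *Recovering the phase.* Let $D\subset(0,s]$ be the nonempty set of times at which the letters of $A_0$ do not all agree. Put
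$$N=\bigcup_{k=0}^{n-3}(D+ks)+b\mathbb Z,\qquad N(x)=\{t:\ j\mapsto x_{t+jb}\text{ is not constant}\}.$$
Let $\hat A$ be the set of letter sequences of $\mu_b$, and let $A'\subset\hat A$ consist of those in which every letter of $\mu_b$ occurs. The set $A'$ is measurable, $b$-invariant and of full measure. We have $N(x)\subset N$ on $\hat A$, with equality on $A'$.

Suppose that $x\in A'$ and $\langle x\rangle_w\in\hat A$. Then $N+w\subset N$. The real interval
$$J=\bigl(\sup D+(n-3)s,\ \inf D+b\bigr)$$
avoids $N$ and has length at least $2s$. Between $\inf D$ and $\sup D+(n-3)s$, the gaps of $N$ have length at most $s$. Every open interval of length greater than $s$ that avoids $N$ therefore lies in some $J+jb$. Since $J-w$ avoids $N$, it follows that $w\in b\mathbb Z$.

(ii) *Invariant sets.* Let $F_0\subset\hat A\times Y$ be measurable and $b$-invariant, and put $F_1=F_0\cap(A'\times Y)$. The set $F=\bigcup_{w\in T}\langle F_1\rangle_w$ is invariant under all shifts. By (i), $F\cap(\hat A\times Y)=F_1$. Ergodicity of $\kappa$ gives $\mu_b\kappa(F_0)=\mu_b\kappa(F_1)\in\{0,1\}$. ∎

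## APPENDIX B. PROOFS OF THEOREM 4.4 AND COROLLARY 4.5

**(B.1) Proof of Theorem 4.4.** (i) *Measurability.* By (7), $x\mapsto y_t(x)$ is continuous in probability on the compact product space $A$. It therefore has a jointly measurable version on $A\times\Omega$, which gives (M).

(ii) *An estimate.* Suppose that $x,x'$ agree on $(0,ns]$, and that $e=x-x'$ has energy at most $cn$ on every interval of length $ns+1$. Fix $t\in(0,s]$ and put $t_k=t+(k-1)s$. For every $j$,
$$\sum_{k=1}^n\|e\|^2_{(t_k+j-1,\,t_k+j]}\le\lceil1/s\rceil cn.$$
Given $J\ge1$, the terms with $|j|\le J$ vanish for all but $O(J)$ values of $k$.

Let $\varphi$ be a bounded Lipschitz function of finitely many samples in a slot. For the exceptional $k$ use boundedness, and for the others use (7) and the Cauchy–Schwarz inequality. This gives
$$\frac1n\sum_{k=1}^n\mathrm E\bigl|\varphi(\beta_k(y(x)))-\varphi(\beta_k(y(x')))\bigr|\le c'\Bigl[\frac Jn+\Bigl(\sum_{|j|>J}w_j\Bigr)^{1/2}\Bigr],\tag{9}$$
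where $c'$ depends only on $c$, $s$ and $\varphi$. The left-hand side thus tends to zero uniformly in $x,x'$.

(iii) *Condition* (A). The pairs in (6) satisfy the energy bound of (ii), so $\Delta(\mu,1_a\varphi)=0$. Let $\mathcal R$ be the algebra of finite-dimensional cylinder sets whose bases have boundaries of $\nu$-measure zero. For each real coordinate it contains the threshold events at all but countably many levels, so it generates $\mathcal Y_0^s$.

For $B\in\mathcal R$, there are bounded Lipschitz functions $\varphi_-\le1_B\le\varphi_+$ with $\int(\varphi_+-\varphi_-)\,d\nu$ arbitrarily small. This integral bounds $\Delta(\mu,\{a\}\times B)$, which proves (A).

(iv) *Ergodic noise, $T=\mathbb R$.* For an ergodic measurable flow on a standard probability space, $\theta_b$ is ergodic for all but countably many $b$ [18]. For such $b$ and $\mu\in\mathcal P(E_b)$, the law $\mu\kappa$ is a factor of the product of a Bernoulli shift with $\theta_b$, and is therefore ergodic. By (4), $C^*\ge C_b/b$. Since $C_b/b\to C$, we get $C^*=C$.

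(v) *Ergodic noise, $T=\mathbb Z$.* We cycle through all phases, a device of Gallager [19, Sec. 9.8] also used in [11]. Fix $\mu\in\mathcal P(E_s)$ and $\tau>0$. Mix the posterior probabilities slightly with the uniform vector, approximate them in $L^1(\nu)$ by Lipschitz functions bounded away from zero, and normalize. This gives a bounded function $g(a,y)$, Lipschitz in $y$, with
$$\sum_ap(a)e^{g(a,y)}=1,\qquad Q_\mu(g)\ge I(\mu)-\tau.$$

With input $\mu$, the averages $k^{-1}\sum_{l=1}^kg(\alpha_l,\beta_l)$ converge in $L^1$ to an invariant function $\bar g$ on $A\times\Omega$ with mean $Q_\mu(g)$. The Bernoulli shift is weakly mixing, so $\bar g$ is a $\theta_s$-invariant function on $\Omega$ alone.

Let $b=s(ks+1)$. Define $\mu'\in\mathcal P(E_b)$ by concatenating $s$ independent segments, each consisting of $k$ independent letters followed by one zero. For $j=0,\dots,s-1$, segment $j$ has offset $j(ks+1)\equiv j\pmod s$. By (9), replacing the input outside its $k$ letters by an independent continuation from $\mu$ changes its average of $g$ by $o(1)$ in $L^1$. That average therefore differs from $\bar g\circ\theta_j$ by $o(1)$ in $L^1$.

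The function $s^{-1}\sum_j\bar g\circ\theta_j$ is $\theta_1$-invariant, so it equals $Q_\mu(g)$ almost surely. Apply Lemma 2.8 for $\mu'$ to the sum of $g$ over all $ks$ letters. For every $\epsilon$ and large $k$, we obtain $I_\epsilon(\mu')\ge ks(I(\mu)-2\tau)$. Hence $C^*\ge I(\mu)/s$, and $C^*=C$. ∎

**(B.2) Proof of Corollary 4.5.** Inequality (7) holds with $w_{-\ell}=v_\ell$ and all other weights zero, and the process $(H,z)$ is ergodic. Theorem 4.4 gives $\underline C=\overline C=C$. The zero past is admissible, so Fano's inequality gives $C\le\liminf K_N/N$. It remains to show $C\ge\limsup K_N/N$.

(i) *An entropy bound.* We need a continuity estimate of the type studied in [20]. Let $Z=(z_1,\dots,z_N)$, and let $(U,U')$ be square-integrable and independent of $Z$. For $0<\rho<1$, split $Z=Z_1+Z_2$ into independent white noises with variances $(1-\rho)\sigma^2$ and $\rho\sigma^2$. Data processing gives
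$$I(U;U+Z)\le I(U';U'+Z_1)+I(U-U';U-U'+Z_2).$$
Write $\mathsf h$ for differential entropy. Using $\mathsf h(U'+Z_1)\le\mathsf h(U'+Z)$ and the Gaussian bound on the last term, we get
$$\mathsf h(U+Z)-\mathsf h(U'+Z)\le N\log\frac1{1-\rho}+\frac{\mathrm E\|U-U'\|^2}{\rho\sigma^2}.\tag{10}$$

(ii) *A source with guard intervals.* By rounding towards zero and lower semicontinuity of mutual information, some finitely supported input with mean energy at most $NP$ attains at least $K_N-1$. Append $r=\lceil\sqrt N\rceil$ zeros to obtain a source $\mu$ with slot length $s=N+r$. Its letters are admissible for some power $P'\ge P$.

Earlier slots contribute expected energy at most $NP\sum_{\ell>r}v_\ell=o(N)$ to the first $N$ outputs. Apply (10) to the outputs with and without this contribution, once unconditionally and once given the current letter. Letting $N\to\infty$ and then $\rho\to0$ gives $I(\mu)\ge K_N-o(N)$.

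(iii) *The power constraint.* A letter has mean energy at most $NP<sP$. Hence the sets $W_b=\{u:u^b\in E_b\}$ have probability tending to one. Apply Lemma 2.10 under the constraint $P'$. The resulting sources $\mu_b$ satisfy the constraint $P$, so
$$C\ge\frac{I(\mu)}s\ge\frac{K_N-o(N)}{N+r}.\qquad∎$$

## APPENDIX C. COUNTEREXAMPLES

In this appendix $T=\mathbb Z$ and $V_b=E_b^*$.

**(C.1) The pessimistic capacity under (R).** The input symbols are the nonnegative integers and a symbol $*$. An integer $a$ costs $\lceil\log_2(a+1)\rceil$, and $*$ costs nothing. Put $E_1=\{0\}$. For composite $b$, let $E_b$ contain all words of total cost at most $b$. For prime $b$, put
$$E_b=\{(a,0,\dots,0):0\le a<2^b\}\cup\{(0,\dots,0,*)\}.$$
Condition (R) holds. The channel $\kappa_1$ copies its input, reading $*$ as $0$. The channel $\kappa_2$ does the same, but also outputs $0$ immediately after each $*$. Both satisfy all hypotheses of [1, Thm. 3.1].

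Let $F_b$ be the finite set of words in $E_b$ without $*$. For either channel, inputs from $E_b^*$ produce output blocks in $F_b$, and sequences of words from $F_b$ pass unchanged. Consequently, every functional $\mathsf I$ of the joint law that obeys the data processing inequality has the same optimum for both channels:
$$\sup_{\mu\in\mathcal P(E_b)}\mathsf I(\alpha_1;\beta_1)=\sup\{\mathsf I(\zeta;\zeta):\zeta\text{ takes values in }F_b\}.$$
In particular $C_b=\log|F_b|$. Since $|F_b|\ge2^b$ for $b\ge2$, with equality at primes, both channels have $\liminf C_b/b=\log2$.

For $\kappa_1$ and $\epsilon<1$ we have $M^*(b,\epsilon)=|F_b|$, so $\underline C=\log2$. For $\kappa_2$ and prime $b$, the preceding word $(0,\dots,0,*)$ makes every admissible word produce the zero output. Thus $\underline C=0$ for $\kappa_2$. No formula in these optimized information measures can therefore give $\underline C$ under (R) alone.

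**(C.2) The strong converse.** For $m\ge1$, let $S^{(m)}$ be independent stationary binary Markov chains with switching probability $1/(m+1)$. Let $z_t$ be independent fair bits. For an input $x_t=(m_t,a_t)\in\mathbb N\times\{0,1\}$, with no constraints, put
$$y_t=a_t\oplus S_t^{(m_t)}z_t.$$
This channel is causal, input-memoryless and totally ergodic. For every source with slot length $b$,
$$I(\mu)\le b\log2-H(\beta_1\mid\alpha_1,S)=\tfrac b2\log2,$$
so $C\le\frac12\log2$. However, the chain with $m=2b$ stays at zero throughout a block with probability at least $1/4$. Uncoded transmission in this mode has rate $\log2$ and error at most $3/4$ at every block length.

**(C.3) Growing interference sets.** Take input symbols $0,1$ of cost zero and symbols $J_j$ of cost $j!$, with average cost at most one. Condition (R+) holds. Bits pass unchanged, except that $J_j$ erases its own position and the next $j!$ positions.

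For $b=j!$, the preceding block can erase the whole codeword. For $b=(j+1)!-1$, earlier blocks can erase at most the first $j!=o(b)$ positions. Hence $\underline C=0$, while $\overline C\ge\log2$.
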